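\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\1{{\mathbf 1}}
\def\a{\alpha}
\def\l{\lambda}
\def\d{\delta}
\def\g{\gamma}
\def\G{\Gamma}
\def\eps{\varepsilon}
\def\ee{{\mathsf e}}
\def\cB{{\mathcal B}}
\def\cD{{\mathcal D}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\trel{t_{\rm rel}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Scaling limits for asymmetric trap models:\\ critical asymmetry, almost sure aging\\ and regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the scaling limit of the asymmetric trap model on the complete graph for every asymmetry and every intermediate time scale, with a necessary and sufficient condition for convergence in almost every environment. The critical asymmetry is included, for the trap model and for the $K$ process. We then extend the subcritical limits to regular graphs of growing degree, and locate the degree at which the asymmetry stops affecting them.
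\end{abstract}

\section{Introduction}

Trap models were proposed by Bouchaud~\cite{B} as a simple mechanism for {\em aging}. On the complete graph, at times comparable to the deepest trap, the symmetric model converges to the $K$ process of Fontes and Mathieu~\cite{FM1}. The asymmetric model on that graph was analysed by Gayrard~\cite{G}, through its clock process, and by Bezerra, Fontes, Gava, Gayrard and Mathieu~\cite{BFGGM}, through the depth of the occupied trap.

In the symmetric case these limits are known to be universal: see~\cite{FL,JLT} for $K$ processes on the hypercube and on general finite graphs, and~\cite{FM2} for the depth process on $\mathbb Z^d$. In the asymmetric case the graph matters. The asymmetry changes the aging exponent on the complete graph, but not on $\mathbb Z^d$, $d\geq2$~\cite{BC,GS}. Asymmetric dynamics of the Random Energy Model, whose landscape is of a different kind, are treated in~\cite{MM,G2}.

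This paper strengthens the limit theorems of~\cite{BFGGM} in three ways:
\begin{enumerate}
\item it covers all values of the asymmetry, the critical one included;
\item it covers all intermediate time scales, and decides for each of them whether the limit holds in almost every environment;
\item below the critical asymmetry, it replaces the complete graph by regular graphs satisfying a spectral condition.
\end{enumerate}

Here is the model. Let $\tau=\{\tau_x,\,x\geq1\}$ be iid positive random variables with
\[
\bar F(v):=\P(\tau_1>v)=L(v)\,v^{-\a},
\]
where $0<\a<1$ and $L$ is slowly varying at infinity, and let $0\leq a<1$. The chain $Y_n$ on $\{1,\dots,n\}$ stays at $x$ for an exponential time of mean $\tau_x^{1-a}$. Its next site, and also its initial site, is chosen with probability proportional to $\tau_y^a$. The {\em depth process} is $Z_n(t)=\tau^{1-a}_{Y_n(t)}$. (It would be constant for $a=1$.) Theorem~3.1 of~\cite{BFGGM} says that on the scale of the deepest trap $Z_n$ converges to the asymmetric $K$ process $Z$. Theorem~3.2 there says that, if $a<\a$, then at small times $Z$ converges to a self similar process $\hat Z$. At $a=\a$ that paper only indicates that linear scaling degenerates. In~\cite{G} the arcsine law is proved for $a<\a$ and aging is shown to be interrupted for $a>\a$, almost surely or in probability according to the time scale; see~\cite{GH} for the same distinction in the Random Energy Model. We know of no earlier necessary and sufficient condition for the almost sure statements.

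Theorem~\ref{teo:main} gives such a condition, with no regularity assumption on the time scale. To illustrate it, take Pareto depths, and let $m_n$ be the expected number of traps whose mean holding time exceeds the time scale. For $m_n$ growing regularly to infinity, convergence always holds in probability, and the almost sure picture is as follows.
\begin{center}
\begin{tabular}{lll}
asymmetry & limit & almost sure convergence\\ \hline
$a=0$ & $\hat Z$ & iff $m_n/\log\log n\to\infty$\\
$0<a<\a$ & $\hat Z$ & iff $\sum_j m_{2^j}^{1-\a/a}<\infty$\\
$a=\a$ & a record process, in nonlinear scale & never\\
$\a<a<1$ & frozen & iff $m_n/\log\log n\to\infty$
\end{tabular}
\end{center}
By contrast, the critical $K$ process converges to the record process almost surely (Theorem~\ref{teo:K}). The mechanism at $a=\a$ is the domination of a sum with slowly varying tails by its largest term~\cite{Da}, known in this context as extremal aging~\cite{BAG,Gu,CFK}.

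Theorem~\ref{teo:graph} deals with $d$-regular graphs, $d\to\infty$, at the time scale of the traps with $\tau_x$ of order $\theta$. The limits of~\cite{BFGGM} persist, in the same topology, when $d\gg\theta^a$. They are replaced by those of the symmetric model when $d\ll\theta^a$, and an explicit one parameter family appears in between. A related crossover for the Barrat--M\'ezard model on sparse networks is described in the physics literature~\cite{TPS}.

Section~\ref{sec:lm} contains two abstract lemmas, the first of which adds a converse to the continuity lemma of~\cite{BFGGM}. They are applied to the complete graph and to $K$ processes in Section~\ref{sec:cg}. Regular graphs are the subject of Section~\ref{sec:gr}, and the closing Section~\ref{sec:age} draws consequences for two-time correlation functions.

\section{Two continuity lemmas for depth processes}
\label{sec:lm}

We write $\P,\E$ for the law of the environment, and $P,E$ for the law of a process in a fixed environment. Convergence in distribution under $P$ is denoted by $\Rightarrow$, and $D$ is the space of c\`adl\`ag paths on $[0,\infty)$.

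The following construction is that of~\cite{BFGGM}. Let $\cM$ be the set of nonzero measures $\nu$ on $(0,\infty)$ with $\int(1\wedge z)\,\nu(dz)<\infty$. Given $\nu\in\cM$, take a Poisson process $\{(r_i,z_i)\}$ of intensity $dr\,\nu(dz)$ on $(0,\infty)^2$, with iid mean one exponential marks $\ee_i$, and put
\[
\G_r=\sum_{r_i\leq r}z_i\ee_i,\qquad
Z^\nu_t=\sum_i z_i\,\1\{\G_{r_i-}\leq t<\G_{r_i}\}.
\]
We call $[\G_{r_i-},\G_{r_i})$ a {\em visit} of depth $z_i$. Multiplying $\nu$ by a constant does not change the law of $Z^\nu$. The subordinator $\G$ has no drift, and its Laplace exponent is
\[
\psi_\nu(\l)=\int\frac{\l z}{1+\l z}\,\nu(dz).
\]
Each fixed $t>0$ is almost surely interior to a visit. This is clear for finite $\nu$, and otherwise it is Kesten's theorem that a driftless subordinator jumps across a given level~\cite[Section III.2]{Be}. The probability that $t$ and $t+s$ belong to the same visit is thus
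\[
\Pi_\nu(t,s)=E\exp(-s/Z^\nu_t).
\]
If $\zeta$ is an independent exponential time of rate $\l$, the compensation formula gives
\begin{equation}\label{eq:exp}
P(Z^\nu_\zeta\in dz)=\frac1{\psi_\nu(\l)}\,\frac{\l z}{1+\l z}\,\nu(dz).
\end{equation}
Let $\rho_\nu$ denote this law for $\l=1$.

\begin{lemma}\label{lm:1}
Let $\nu_n,\nu\in\cM$, with $\nu$ of infinite mass. The following are equivalent:
\begin{enumerate}
\item[(i)] $Z^{\nu_n}\Rightarrow Z^\nu$ in $(D,J_1)$;
\item[(ii)] $\Pi_{\nu_n}(t,s)\to\Pi_\nu(t,s)$ for all $t,s>0$;
\item[(iii)] $\rho_{\nu_n}\to\rho_\nu$ weakly;
\item[(iv)] $\psi_{\nu_n}(\l)/\psi_{\nu_n}(1)\to\psi_\nu(\l)/\psi_\nu(1)$ for all $\l>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fixed times are almost surely continuity points of $Z^\nu$, so (i) implies (ii). Since $\int_0^\infty e^{-t}\Pi_\nu(t,s)\,dt=\int e^{-s/z}\rho_\nu(dz)$, the continuity theorem for Laplace transforms shows that (ii) implies (iii). With $y=z/(1+z)$ we have
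\[
\frac{\psi_\nu(\l)}{\psi_\nu(1)}=\int\frac{\l}{1+(\l-1)y}\,\rho_\nu(dz).
\]
The integrand is continuous in $y\in[0,1]$, and the expansion of the integral at $\l=1$ determines all the moments of $y$. Hence (iii) and (iv) are equivalent.

Assume (iii), and normalize so that $\psi_{\nu_n}(1)=\psi_\nu(1)=1$. Take $\d>0$ with $\nu(\{\d\})=0<\nu(\d,\infty)$. The path $Z^\nu\1\{Z^\nu>\d\}$ is a concatenation of iid cycles. Each consists of a gap, whose length has Laplace transform
\[
\nu(\d,\infty)\Big/\Big(\nu(\d,\infty)+\int_{(0,\d]}\frac{\l z}{1+\l z}\,\nu(dz)\Big),
\]
and of an independent visit, whose depth has law proportional to $\nu|_{(\d,\infty)}$. The same is true for $\nu_n$, and by (iii) the gap, the depth and the length of the visit converge jointly in law. The limiting gaps are positive because $\nu(0,\d]=\infty$. So the truncated paths converge in $(D,J_1)$. They are uniformly within $\d$ of the full paths, and (i) follows.
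\end{proof}

The second lemma concerns slowly varying Laplace exponents. Take a Poisson process of rate one on $[0,\infty)$, and let $\check Z_u$ be its first point after $u$. Let $\phi_n:[0,\infty)\to(0,\infty)$ be continuous and strictly increasing, and put $\phi_n^{-1}(z)=\inf\{u\geq0:\phi_n(u)\geq z\}\in[0,\infty]$. We say that processes $Z_n$ {\em converge extremally along $\phi_n$} if, with $Z_n^*(t)=\sup_{s\leq t}Z_n(s)$,
\begin{gather}
\big(\phi_n^{-1}(Z_n^*(\phi_n(u)))\big)_{u\geq0}\Rightarrow\check Z\quad\text{in the $J_1$ topology},\label{eq:ext1}\\
P\big(Z_n(\phi_n(u))=Z_n^*(\phi_n(u))\big)\to1\quad\text{for every }u\geq0.\label{eq:ext2}
\end{gather}
In that case $\phi_n^{-1}\circ Z_n\circ\phi_n$ converges to $\check Z$ in finite dimensional distributions. The running maximum in~\eqref{eq:ext1} serves to erase the short stays in shallow traps between two records.

\begin{lemma}\label{lm:2}
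Let $\nu_n\in\cM$, and suppose that there are constants $A_n$ with
\[
\psi_{\nu_n}(\l/\phi_n(u))/A_n\to e^{-u}\qquad\text{for all }u\geq0\text{ and }\l\in\{1,2\}.
\]
Then $Z^{\nu_n}$ converges extremally along $\phi_n$, and $\Pi_{\nu_n}(\phi_n(u),\phi_n(u'))\to e^{u-u'}$ for $0\leq u<u'$.
\end{lemma}

\begin{proof}
We may take $A_n=1$. Fix $u$, and write $t=\phi_n(u)$ and $y=z/t$. Since $\frac{2y}{1+2y}-\frac y{1+y}\geq\frac16(y\wedge y^{-1})$ and $|\frac y{1+y}-\1\{y>1\}|\leq y\wedge y^{-1}$, the hypothesis yields
\begin{equation}\label{eq:sv}
\int\Big(\frac zt\wedge\frac tz\Big)\nu_n(dz)\to0,\qquad\nu_n(t,\infty)\to e^{-u}.
\end{equation}
Consider the first visit of depth greater than $t$. Its starting time has mean $\int_{(0,t]}z\,d\nu_n/\nu_n(t,\infty)=o(t)$. Its length is at most $t$ with probability at most $\int_{(t,\infty)}(t/z)\,d\nu_n/\nu_n(t,\infty)=o(1)$. So it contains $t$ with probability tending to one, which proves~\eqref{eq:ext2}. It also shows that the law of $Z^{\nu_n}_t$ is within $o(1)$, in total variation, of the normalized restriction of $\nu_n$ to $(t,\infty)$. The limit of $\Pi_{\nu_n}$ then follows from~\eqref{eq:sv} at $u'$, because $|e^{-1/y}-\1\{y>1\}|\leq y\wedge y^{-1}$.

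Let $\xi^n_1,\xi^n_2,\dots$ be the images under $\phi_n^{-1}$ of the successive depths exceeding $\phi_n(0)$. They are iid, and by~\eqref{eq:sv} we may arrange that they converge almost surely to iid mean one exponentials $\xi_k$. The record values of $(\xi_k)$ form a Poisson process of rate one, which we use to build $\check Z$. Fix a finite grid of values of $u$, containing $0$. With probability tending to one, the process in~\eqref{eq:ext1} equals at each grid point $u$ the first $\xi_k^n$ exceeding $u$. It is nondecreasing, and it then takes only record values of $(\xi^n_k)$. Hence it is constant on the cells containing no record of $(\xi_k)$, and has a single jump in each cell containing exactly one. Refining the grid gives~\eqref{eq:ext1}.
\end{proof}

\section{Application to the complete graph and to $K$ processes}
\label{sec:cg}

Let $\g_1>\g_2>\cdots$ be the points of a Poisson process of intensity $\a v^{-1-\a}dv$ on $(0,\infty)$. The trap model $Z_n$, the asymmetric $K$ process $Z$ and, for $a<\a$, the self similar process $\hat Z$ of~\cite{BFGGM} are the processes $Z^\nu$ associated respectively with
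\[
\sum_{x\leq n}\tau_x^a\,\d_{\tau_x^{1-a}},\qquad
\sum_k\g_k^a\,\d_{\g_k^{1-a}},\qquad
z^{-1-\hat\a}dz,\quad\text{where }\hat\a=\frac{\a-a}{1-a}.
\]
The first two Laplace exponents are $\psi_n(\l)=\sum_{x\leq n}f_\l(\tau_x)$ and $\psi(\l)=\sum_kf_\l(\g_k)$, where
\[
f_\l(v)=\frac{\l v}{1+\l v^{1-a}}\leq(\l v)\wedge v^a,\qquad f_\infty(v)=v^a.
\]
We use the uniform convergence theorem and Potter's bounds for $L$, as well as Karamata's theorem~\cite[Chapter 1]{BGT} in the following form: as $v\to\infty$,
\begin{equation}\label{eq:kar}
\frac{\E[\tau_1^s;\tau_1\leq v]}{v^s\bar F(v)}\to\frac\a{s-\a}\quad(s>\a),\qquad
\frac{\E[\tau_1^s;\tau_1>v]}{v^s\bar F(v)}\to\frac\a{\a-s}\quad(s<\a).
\end{equation}

\subsection{Scaling limits of $Z_n$ at intermediate times}

Let $b_n=\inf\{v:\bar F(v)\leq1/n\}$, the order of $\max_{x\leq n}\tau_x$. An {\em intermediate scale} is any sequence $\theta_n\to\infty$ such that
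\[
m_n:=n\bar F(\theta_n)\to\infty,
\]
or equivalently $\theta_n/b_n\to0$. It need not be monotone. We discard the finitely many $n$ with $\theta_n\geq b_n$. The corresponding time scale is $t_n=\theta_n^{1-a}$. If $a<\a$, put $A_n=m_n\theta_n^a$. If $a=\a$, put
\[
H_n(v)=\a n\int_v^{b_n}L(y)\frac{dy}y,\qquad A_n=H_n(\theta_n),\qquad
\phi_n(u)=\big(H_n^{-1}(e^{-u}A_n)\big)^{1-\a}.
\]
We say that an environment $\tau$ has {\em property (A)} if, in that environment,
\begin{itemize}
\item for $a<\a$: $(t_n^{-1}Z_n(t_nt))_{t\geq0}\Rightarrow\hat Z$ in $(D,J_1)$;
\item for $a=\a$: $Z_n$ converges extremally along $\phi_n$;
\item for $a>\a$: $Z_n(0)/t_n\Rightarrow\infty$, so that the chain does not move on the scale $t_n$.
\end{itemize}
A convergence holds {\em in $\P$-probability} if every subsequence has a further subsequence along which it holds in almost every environment. Finally, let
\[
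q_n=n\,\P(\tau_1^a>A_n),\qquad I_j=\{n:2^j\leq n<2^{j+1}\}.
\]

\begin{theorem}\label{teo:main}
For every $0\leq a<1$ and every intermediate scale, (A) holds in $\P$-probability. It holds $\P$-almost surely if and only if
\begin{align}
&\sum_j\max_{n\in I_j}e^{-\eps m_n}<\infty\ \text{ for all }\eps>0,&&\text{when }a=0\text{ or }\a<a<1,\label{eq:C1}\\
&\sum_j\max_{n\in I_j}q_n<\infty,&&\text{when }0<a\leq\a.\label{eq:C2}
\end{align}
Otherwise it fails $\P$-almost surely.
\end{theorem}

\begin{proof}
{\em Step 1: mean values.} Let $a\leq\a$. We claim that
\begin{equation}\label{eq:Ab}
A_n/b_n^a\to\infty,
\end{equation}
so that $q_n\to0$. Let $y_n$ be any sequence with $b_n\leq y_n\leq A_n^{1/a}$ if $a>0$, and let $y_n=\infty$ if $a=0$. We also claim that, for $\l>0$, $u\geq0$ and a constant $c_0\in(0,\infty)$,
\begin{equation}\label{eq:mean}
\begin{aligned}
nA_n^{-1}\,\E[f_{\l/t_n}(\tau_1);\tau_1\leq y_n]&\to c_0\l^{\hat\a}&&(a<\a),\\
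nA_n^{-1}\,\E[f_{\l/\phi_n(u)}(\tau_1);\tau_1\leq y_n]&\to e^{-u}&&(a=\a).
\end{aligned}
\end{equation}

Suppose $a<\a$. Then~\eqref{eq:Ab} holds because $v^a\bar F(v)$ is regularly varying with negative index. We have $f_{\l/t_n}(\theta_nv)=\theta_n^af_\l(v)$, and the measures $\P(\tau_1/\theta_n\in dv)/\bar F(\theta_n)$ converge vaguely to $\a v^{-1-\a}dv$. Small and large $v$ are controlled by~\eqref{eq:kar}. Since $y_n/\theta_n\to\infty$, the first limit in~\eqref{eq:mean} is $\int f_\l(v)\,\a v^{-1-\a}dv=c_0\l^{\hat\a}$.

Suppose $a=\a$. By uniform convergence, $n(L(v_n)+L(b_n))=o(H_n(v_n))$ whenever $v_n\to\infty$ and $v_n/b_n\to0$. As $nL(b_n)\sim b_n^\a$, this gives~\eqref{eq:Ab}. For $\vartheta_n=H_n^{-1}(e^{-u}A_n)$ it then gives
\begin{equation}\label{eq:sep}
\vartheta_n/b_n\to0,\qquad nL(\vartheta_n)=o(A_n),\qquad \vartheta_n/\theta_n\to\infty\ \text{ if }u>0.
\end{equation}
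The function $f_{\l/\phi_n(u)}(v)$ differs from $v^\a\1\{v>\vartheta_n\}$ by at most $\l v\vartheta_n^{\a-1}$ for $v\leq\vartheta_n$, and by at most $\l^{-1}v^{2\a-1}\vartheta_n^{1-\a}$ for $v>\vartheta_n$. By~\eqref{eq:kar} the mean of this difference is $O(L(\vartheta_n))$. Integration by parts gives
\[
n\,\E[\tau_1^\a;\vartheta_n<\tau_1\leq y_n]=e^{-u}A_n+nL(\vartheta_n)-nL(y_n)+\a n\int_{b_n}^{y_n}L(y)\frac{dy}y.
\]
By Potter's bounds the last two terms are $O(b_n^\a(y_n/b_n)^{\a/2})=O((b_n^\a A_n)^{1/2})=o(A_n)$. This proves~\eqref{eq:mean}.

\smallskip
{\em Step 2: sufficiency for $a\leq\a$.} Put $B_j=\min_{I_j}A_n$, $\bar q_j=\max_{I_j}q_n$, and
\[
S_j(N,\l)=\sum_{x\leq N}f_\l(\tau_x)\1\{\tau_x^a\leq B_j\},\qquad s_j(\l)=\E S_j(2^j,\l).
\]
If $a>0$, then $\P(\max_{x\leq2^{j+1}}\tau_x^a>B_j)\leq2\bar q_j$. If $a=0$, the truncation is void for large $j$. So almost surely $\psi_n=S_j(n,\cdot)$ for all large $j$ and $n\in I_j$. Since $b_{2n}/b_n$ is bounded, \eqref{eq:Ab} shows that~\eqref{eq:mean} applies to this truncation.

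Fix a small $\d$ of the form $2^{-l}$. Consider the grid of pairs $(N,\l)$ where $N=2^j(1+i\d)$ with $0\leq i\leq1/\d$, and where either $\l=\infty$ or $s_j(\l)=\d B_j(1+\d)^k$ for some integer $k\geq0$. At a grid point write $S=S_j(N,\l)$ and $s=s_j(\l)$. Then $\d B_j\leq s\leq\E S\leq2s$ for large $j$; when $\l=\infty$ the first inequality follows from~\eqref{eq:mean}.

If $a=0$, the summands lie in $[0,1]$, and Chernoff's bound gives $\P(|S-\E S|>\d\,\E S)\leq2e^{-\d^2s/3}$. The sum over the grid is at most $C_\d e^{-\d^3B_j/3}$, which is summable in $j$ by~\eqref{eq:C1}.

If $a>0$, fix $p>2\vee(\a/a)$, and let $\xi_x\in[0,1/\d]$ be the summands of $S/s$. We have $\sum\E\xi_x\leq2$ and, by~\eqref{eq:kar},
\[
\omega:=\sum\E\xi_x^p\leq C\bar q_j(B_j/s)^p.
\]
H\"older's inequality gives $(\sum\E\xi_x^2)^{p-1}\leq2^{p-2}\omega$. Rosenthal's inequality~\cite{R} with exponent $2p-2$ therefore yields
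\[
\E\Big|\frac{S-\E S}s\Big|^{2p-2}\leq C\Big(\sum\E\xi_x^{2p-2}+\Big(\sum\E\xi_x^2\Big)^{p-1}\Big)\leq C_\d\,\bar q_j(B_j/s)^p.
\]
So the sum over the grid of $\P(|S-\E S|>\d\,\E S)$ is at most $C_\d\bar q_j$, which is summable by~\eqref{eq:C2}.

The function $S_j$ is nondecreasing in both variables, and its means at neighbouring grid points differ by a factor of at most $1+\d$. Apply the Borel--Cantelli lemma and let $\d\to0$. We find that almost surely, for every $\eps>0$,
\[
\sup\Big\{\Big|\frac{\psi_n(\l)}{\E S_j(n,\l)}-1\Big|:\ n\in I_j,\ s_j(\l)\geq\eps B_j\Big\}\to0\qquad(j\to\infty).
\]
By~\eqref{eq:mean}, almost surely and for all $\l$ and $u$, we get $\psi_n(\l/t_n)/A_n\to c_0\l^{\hat\a}$ if $a<\a$, and $\psi_n(\l/\phi_n(u))/A_n\to e^{-u}$ if $a=\a$. Lemmas~\ref{lm:1} and~\ref{lm:2} give (A).

\smallskip
{\em Step 3: sufficiency for $a>\a$.} Let $\Theta_j=\max_{I_j}\theta_n$ and $M_j=2^j\bar F(\Theta_j)$, so that $M_j\geq\frac12\min_{I_j}m_n$. Fix integers $K<K'$. By~\eqref{eq:kar}, Chernoff's bound and~\eqref{eq:C1}, almost surely for large $j$,
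\[
\sum_{x\leq2^{j+1}}\Big(\frac{\tau_x}{K\Theta_j}\Big)^a\1\{\tau_x\leq K\Theta_j\}\leq CK^{-\a}M_j,\qquad
\sum_{x\leq2^j}\1\{\tau_x>K'\Theta_j\}\geq\tfrac12K'^{-\a}M_j,
\]
with $C$ depending only on $a$ and $\a$. Hence $P(\tau_{Y_n(0)}\leq K\theta_n)\leq2C(K/K')^{a-\a}$ for all large $n$. Letting $K'\to\infty$ gives (A).

Steps 2 and 3 apply along any subsequence, with $I_j$ replaced by its intersection with that subsequence. We know that $m_n\to\infty$, and that $q_n\to0$ if $a\leq\a$. So every subsequence has a further one satisfying the relevant series condition. This proves (A) in $\P$-probability.

\smallskip
{\em Step 4: necessity of~\eqref{eq:C1}.} Property (A) is invariant under finite permutations of $\tau$. By the Hewitt--Savage law it suffices, here and in Step 5, to show that it fails with positive probability. We use the Kochen--Stone lemma~\cite{KS}: if $\sum\P(E_j)=\infty$, then
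\[
\P(E_j\text{ infinitely often})\geq\limsup_{J\to\infty}\Big(\sum_{j\leq J}\P(E_j)\Big)^2\Big/\sum_{i,j\leq J}\P(E_i\cap E_j).
\]
Let $n_j$ minimize $m_n$ on $I_j$, and suppose $\sum e^{-\eps m_{n_j}}=\infty$. Keep only the $j$ of one parity, chosen so that the series still diverges. Then $n_j/n_i\geq2^{j-i-1}\geq2$ for $i<j$. Take $K$ with $K^{-\a}<\eps$, and let
\[
E_j=\Big\{\max_{x\leq n_j}\tau_x\leq K\theta_{n_j}\Big\}.
\]
We have $\P(E_j)=e^{-\ell_j}$ with $\ell_j\sim K^{-\a}m_{n_j}$, so $\sum\P(E_j)=\infty$. For $i<j$, distinguishing the cases $\ell_j\leq n_j/n_i$ and $\ell_j>n_j/n_i$, we get
\[
\P(E_i\cap E_j)\leq\P(E_i)\,e^{-\ell_j(1-n_i/n_j)}\leq\P(E_i)\big(e\,\P(E_j)+e^{-n_j/(2n_i)}\big).
\]
The last exponential is summable over $j>i$, uniformly in $i$. So with positive probability $E_j$ occurs infinitely often. On $E_j$ the whole path $Z_{n_j}/t_{n_j}$ is bounded by $K^{1-a}$. This is incompatible with (A), since $\hat Z_1$ is unbounded.

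\smallskip
{\em Step 5: necessity of~\eqref{eq:C2}.} Let $n=n_j$ maximize $q_n$ on $I_j$, and suppose $\sum q_{n_j}=\infty$. The events
\[
E'_j=\{\tau_x^a>A_n\text{ for some }x\in I_{j-1}\}
\]
are independent, and $\P(E_j')\geq1-e^{-q_n/4}$. Put $\Sigma_j=\sum_{x\leq n}f_{1/t_n}(\tau_x)\1\{\tau_x\leq b_n\}$. By~\eqref{eq:mean}, $\E\Sigma_j\leq CA_n$. For large $j$, a site contributing to $\Sigma_j$ cannot be one that realizes $E_j'$, by~\eqref{eq:Ab}. Hence $\E[\Sigma_j;E_j']\leq CA_n\P(E_j')$, and the event $E_j=E_j'\cap\{\Sigma_j\leq2CA_n\}$ has probability at least $\P(E_j')/2$. It follows that $\sum\P(E_j)=\infty$ and $\P(E_i\cap E_j)\leq4\P(E_i)\P(E_j)$ for large $i\neq j$. So with positive probability $E_j$ occurs infinitely often.

On $E_j$ some site has $\tau_x>b_n$ and $f_{1/t_n}(\tau_x)\geq\tau_x^a/2\geq A_n/2$. If $\zeta$ is exponential of mean $t_n$, then~\eqref{eq:exp} gives
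\[
P(Z_n(\zeta)>b_n^{1-a})\geq c_1:=1/(1+4C).
\]
For $a<\a$ this contradicts condition (iii) of Lemma~\ref{lm:1} for the rescaled process, since $b_n^{1-a}/t_n\to\infty$. For $a=\a$ we have $t_n\ll\phi_n(1)\leq\phi_n(u)\ll b_n^{1-\a}$ for each $u>1$, by~\eqref{eq:sep}. The Markov property at $\zeta$ then shows that, on $E_j$,
\begin{equation}\label{eq:fail}
P\big(Z_n(\phi_n(1))>b_n^{1-\a}\text{ and no jump in }[\phi_n(1),\phi_n(1)+\phi_n(u)]\big)\geq c_1-o(1).
\end{equation}
As $\phi_n^{-1}(b_n^{1-\a})=\infty$, this contradicts~\eqref{eq:ext1}.
\end{proof}

\begin{cor}\label{cor}
\begin{enumerate}
\item[(i)] If $a=0$ or $a>\a$, and $m_n$ is nondecreasing, then (A) holds almost surely if and only if $m_n/\log\log n\to\infty$.
\item[(ii)] If $0<a<\a$, $L$ has a finite positive limit and $m_n\sim(\log n)^s$ with $s>0$, then (A) holds almost surely if and only if $s>a/(\a-a)$.
\item[(iii)] If $a=\a$, then (A) holds almost surely on some intermediate scale if and only if $\E\tau_1^\a<\infty$.
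\end{enumerate}
\end{cor}

\begin{proof}
In (i) the terms of~\eqref{eq:C1} are nonincreasing, so summability forces $je^{-\eps m_{2^j}}\to0$ for every $\eps$. The converse is clear. In (ii) we have $q_n\sim m_n^{1-\a/a}$.

For (iii), suppose first that $\E\tau_1^\a<\infty$. Then $\sum_j2^j\P(\tau_1^\a>\eps_j2^j)<\infty$ for some $\eps_j\downarrow0$. Since $\lim_nH_n(v)/n>0$ for each $v$, a scale that grows slowly enough has $A_n\geq\eps_jn$ on $I_j$ for large $j$, and~\eqref{eq:C2} holds.

Suppose now that the concave function $\ell(y)=\E[\tau_1^\a\wedge y]$ is unbounded, and put $y_n=n\ell(b_n^\a)$. For any scale and large $n$ we have $y_n\geq A_n\geq b_n^\a$ and $y_n\leq y_{2n}\leq Cy_n$. Therefore
\[
q_n\geq n\P(\tau_1^\a>y_n)\geq\frac{y_n\P(\tau_1^\a>y_n)}{\ell(y_n)}\geq\frac{\ell(y_{2n})-\ell(y_n)}{C\ell(y_n)}\geq\frac1C\log\frac{\ell(y_{2n})}{\ell(y_n)}.
\]
The sum of the right hand side over $n=2^j$ telescopes to infinity.
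\end{proof}

\begin{rmk}
The two conditions exclude opposite accidents. Condition~\eqref{eq:C1} excludes a shortage of deep traps, and its $\log\log n$ threshold is the one familiar from the tails of empirical distributions~\cite{Ki}. Condition~\eqref{eq:C2} excludes a single trap heavy enough to attract the chain. Part (iii) is akin to the absence of an exact strong law for positive variables of infinite mean~\cite{CR}.
\end{rmk}

\subsection{Scaling limit of the critical $K$ process at small times}

\begin{theorem}\label{teo:K}
Let $a=\a$ and $\phi_\eps(u)=\eps^{\exp(-u)}$. For almost every $\g$, the process $Z$ converges extremally along $\phi_\eps$ as $\eps\to0$. In particular, $\log Z_\eps/\log\eps$ converges in law to the uniform distribution on $(0,1)$.
\end{theorem}

\begin{proof}
The $\g_k^{-\a}$ are the points of a Poisson process of rate one, so $\g_k\sim k^{-1/\a}$ almost surely. Comparison with an integral gives, as $\l\to\infty$,
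\[
\sum_kf_\l(k^{-1/\a})=\sum_k\frac1{k\,(1+k^{(1-\a)/\a}/\l)}=\frac\a{1-\a}\log\l+O(1).
\]
We have $f_\l(v)\leq f_\l(Cv)\leq Cf_\l(v)$ for $C\geq1$, and each term of $\psi(\l)$ is bounded in $\l$. Hence $\psi(\l)\sim\frac\a{1-\a}\log\l$ almost surely, and Lemma~\ref{lm:2} applies with $A_\eps=\frac\a{1-\a}|\log\eps|$. Finally, $\exp(-\check Z_0)$ is uniform on $(0,1)$.
\end{proof}

\section{Application to trap models on regular graphs}
\label{sec:gr}

In this section $0\leq a<\a$, so that $\mu:=\E\tau_1^a<\infty$, and $\tau_1$ is bounded below by a positive constant. For $n$ in an infinite set of integers, let $\mathcal G_n$ be a connected simple $d$-regular graph on $\{1,\dots,n\}$, with $d=d_n\to\infty$. Let $p$ be the transition matrix of its simple random walk, let $1=\beta_1>\beta_2\geq\dots\geq\beta_n$ be the eigenvalues of $p$, and let $\trel=1/(1-\beta_2)$. Now $Y_n$ starts from the uniform distribution and jumps from $x$ to $y$ at rate
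\[
\mu^{-1}p(x,y)\,\tau_x^{a-1}\tau_y^a.
\]

We let $\theta_n$ be either an intermediate scale or the {\em ergodic scale} $\theta_n=b_n$. Put $m_n=n\bar F(\theta_n)$, $v_x=\tau_x/\theta_n$ and $\eta_n=m_n^{-1}\sum_{x\leq n}\d_{v_x}$, and let
\[
\eta(dv)=\a v^{-1-\a}dv\quad\text{(intermediate scale)},\qquad
\eta=\sum_k\d_{\g_k}\quad\text{(ergodic scale)}.
\]
On an intermediate scale $\eta_n\to\eta$ vaguely on $(0,\infty)$ in probability, the variances being $O(1/m_n)$. On the ergodic scale this convergence holds in law. There, as in~\cite{BFGGM}, we choose for each $n$ a version of $(\tau_x)_{x\leq n}$ so that it holds almost surely. In both cases~\eqref{eq:kar} gives
\begin{equation}\label{eq:tight}
\lim_{K\to\infty}\limsup_{n\to\infty}\E\int_{[1/K,K]^c}(v\wedge v^a)\,\eta_n(dv)=0.
\end{equation}

A chain that leaves a deep trap may be pulled straight back. We therefore use the {\em effective depth} $\Delta_n(\tau_x)=\tau_x^{1-a}+\tau_x/(\mu d)$, and now set
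\[
t_n=\Delta_n(\theta_n),\qquad Z^{(n)}_t=t_n^{-1}\Delta_n(\tau_{Y_n(t_nt)}),\qquad
\sigma_n=\frac{\theta_n^a}{\theta_n^a+\mu d},\qquad W=\frac{\theta_n}{t_n}.
\]
Note that $W=\sigma_n\mu d=(1-\sigma_n)\theta_n^a$ is of order $\theta_n^a\wedge d$. Our hypothesis on the graphs is
\begin{equation}\label{eq:H}
W\bar F(\theta_n)\,\trel\to0,\qquad\frac Wn\sum_{i\geq2}\frac{\beta_i^4}{1-\beta_i}\to0.
\end{equation}
For $\sigma\in[0,1]$ let
\[
z_\sigma(v)=(1-\sigma)v^{1-a}+\sigma v,\qquad w_\sigma(v)=v/z_\sigma(v),
\]
and let $\nu_\sigma$ be the image of $w_\sigma(v)\eta(dv)$ under $z_\sigma$. It belongs to $\cM$ and has infinite mass. The process $Z^{\nu_0}$ is $\hat Z$ on an intermediate scale, and the asymmetric $K$ process $Z$ on the ergodic scale. The process $Z^{\nu_1}$ is the corresponding limit of the symmetric model.

\begin{theorem}\label{teo:graph}
Assume~\eqref{eq:H} and $\sigma_n\to\sigma$. Then, in $\P$-probability, $Z^{(n)}\Rightarrow Z^{\nu_\sigma}$ in finite dimensional distributions and for the topology of local convergence in Lebesgue measure. If $\sigma=0$, the convergence also holds in $(D,J_1)$.
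\end{theorem}

\begin{rmk}\label{rmk:ex}
Since $\sum\beta_i^2=n/d$, the second quantity in~\eqref{eq:H} is at most $\mu\sigma_n\trel\max_{i\geq2}\beta_i^2$. Also $W\bar F(\theta_n)\leq\theta_n^a\bar F(\theta_n)\to0$. So~\eqref{eq:H} holds on every scale if $\max_{i\geq2}|\beta_i|\to0$, however slowly $d$ grows. On such graphs the asymmetric $K$ process appears for $d\gg b_n^a$, and the symmetric one for $d\ll b_n^a$. If $\sigma=0$, then~\eqref{eq:H} holds as soon as $\trel$ is bounded.

On the hypercube $\{0,1\}^d$ we have $\trel=d/2$ and $n^{-1}\sum\beta_i^4\leq3/d^2$, and the proportion of eigenvalues above $1/2$ is at most $e^{-d/8}$. So~\eqref{eq:H} holds whenever $d^2\bar F(\theta_n)\to0$. On the ergodic scale the limit is the symmetric $K$ process for every $a<\a$.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{teo:graph}]
Let $X$ be the stationary chain with the symmetric rates $c(x,y)=\mu^{-1}p(x,y)\tau_x^a\tau_y^a$. Write $c(x)=\sum_yc(x,y)$ and $Q(x,y)=c(x,y)/c(x)$, so that the generator of $X$ is $\cL=c\,(Q-I)$. Let $\av{\cdot}$ denote the uniform average over sites, and put
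\[
T=\frac1{W\bar F(\theta_n)}\to\infty,\qquad\G^g_n(r)=W\int_0^{rT}g(v_{X_s})\,ds.
\]
Then $E\G_n^g(r)=r\int g\,d\eta_n$. For $g(v)=v$ we write $\G_n$. The process $Y_n(t_n\,\cdot)$ is the time change of $(X_{rT})_{r\geq0}$ by the inverse of $\G_n$.

On the limit side, write $w=w_\sigma$. Take a Poisson process $\{(r_i,v_i)\}$ of intensity $dr\,w(v)\eta(dv)$ with exponential marks $\ee_i$, and build $Z^{\nu_\sigma}$ and its clock $\G$ from $z_i=z_\sigma(v_i)$. The subordinator $\G^g(r)=\sum_{r_i\leq r}g(v_i)\ee_i/w(v_i)$ satisfies
\[
Ee^{-\G^g(r)}=e^{-r\Psi(g)},\qquad\Psi(g)=\int\frac{gw}{g+w}\,d\eta.
\]
We first show that $\G_n^g$ converges to $\G^g$, by the method of perturbed test functions.

\smallskip
{\em Step 1: two-step conductances.} Put
\[
\kappa(x',x)=\1\{x'\neq x\}\sum_yc(x',y)Q(y,x),\qquad\kappa(x)=\sum_{x'}\kappa(x',x).
\]
The kernel $\kappa$ is symmetric. Since $\cL(I+Q)=c\,(Q^2-I)$, every function $h$ satisfies
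\begin{equation}\label{eq:id}
-\cL(h+Qh)(x')=\kappa(x')h(x')-\sum_x\kappa(x',x)h(x).
\end{equation}
Fix $x$, and let $s=\tau_x^a/(\mu d)$ and $M_y=\mu^{-1}\sum_{x'\neq x}p(y,x')\tau_{x'}^a$. For a neighbour $y$ of $x$ we have $Q(y,x)=s/(M_y+s)$. Also $Ww_{\sigma_n}(v_x)=\tau_x^a/(1+s)$ and $\kappa(x)=\sum_yc(x,y)(1-Q(y,x))$. Hence
\[
\frac{\kappa(x)}{Ww_{\sigma_n}(v_x)}=\sum_yp(x,y)\,\frac{\tau_y^a}\mu\,\frac{M_y(1+s)}{M_y+s}.
\]
The last fraction differs from $1$ by at most $|M_y-1|$, and $M_y$ is independent of $(\tau_x,\tau_y)$. As $d\to\infty$, the law of large numbers in $L^1$ gives deterministic $\eps_n\to0$ such that
\begin{equation}\label{eq:cap}
\E\Big[\Big|\frac{\kappa(x)}{Ww_{\sigma_n}(v_x)}-1\Big|+\Big|\frac{c(x)}{\tau_x^a}-1\Big|\ \Big|\ \tau_x\Big]\leq\eps_n.
\end{equation}
Let $\cD=\{x:v_x\in[1/K,K]\}$. We have $Q(y,x)\leq d\,p(y,x)$ trivially, and $Q(y,x)\leq C\tau_x^ap(y,x)$ by the lower bound on $\tau$. Therefore
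\begin{equation}\label{eq:Q}
Q(y,x)\leq C_KWp(y,x)\qquad\text{for }x\in\cD.
\end{equation}

\smallskip
{\em Step 2: a test function.} Let $g\geq0$ be continuous and supported in $[1/K,K]$. Constants in this step may depend on $g$ and $K$. Define
\[
G(x)=Wg(v_x),\quad h=\frac G{G+\kappa},\quad\chi=1-h-Qh,\quad V(x')=\sum_x\kappa(x',x)h(x).
\]
Then $0\leq h\leq\1_\cD$ and $\kappa h=G(1-h)$, so that~\eqref{eq:id} becomes
\begin{equation}\label{eq:test}
(\cL-G)\chi=-V+G\,Qh.
\end{equation}
We claim that, in $\P$-probability and for each $r$,
\begin{gather}
\av{|1-\chi|}\to0,\qquad T\av{G\,Qh}\to0,\qquad T\av V\to\Psi(g),\label{eq:three}\\
E\sup_{t\leq rT}\Big|\int_0^t(V(X_s)-\av V)\,ds\Big|\to0.\label{eq:lln}
\end{gather}
The variables $\1_\cD(x)$ are iid, with mean at most $C\bar F(\theta_n)$. By~\eqref{eq:Q} and the absence of loops,
\[
\E\av{|1-\chi|}\leq C(1+W)\bar F(\theta_n)\to0,\qquad
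T\,\E\av{G\,Qh}\leq CTW^2\bar F(\theta_n)^2=C/T\to0.
\]
Moreover
\[
T\av V=\frac1{m_n}\sum_x\frac{g(v_x)\,\kappa(x)/W}{g(v_x)+\kappa(x)/W}.
\]
Each summand is $1$-Lipschitz in $\kappa(x)/W$ and vanishes off $\cD$. So~\eqref{eq:cap} and $\eta_n\to\eta$ complete the proof of~\eqref{eq:three}.

For~\eqref{eq:lln} it is enough to treat $t=rT$ for each $r$. Indeed $V\geq0$, so the supremum exceeds the maximum over the times $irT/N$, $0\leq i\leq N$, by at most $rT\av V/N$. In the sum
\[
V(x')=\sum_y\sum_{x\neq x'}c(x',y)Q(y,x)h(x),
\]
let $V'$ collect the terms with $\tau_{x'}^a\tau_y^a\leq\Lambda$, and let $V''=V-V'$. The sites $x',y,x$ are distinct, so~\eqref{eq:Q} gives
\[
T\,\E\av{V''}\leq C\,\E[\tau_1^a\tau_2^a;\tau_1^a\tau_2^a>\Lambda],\qquad0\leq V'\leq C\Lambda W\,p^2\1_\cD.
\]
By stationarity, the contribution of $V''$ is small for large $\Lambda$, uniformly in $n$. For $V_0=V'-\av{V'}$, the spectral theorem gives the usual variance bound for reversible chains (see~\cite{KV}):
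\[
E\Big(\int_0^{rT}V_0(X_s)\,ds\Big)^2\leq2rT\av{V_0\,(-\cL)^{-1}V_0}.
\]
Let $R=(\trel^{-1}+I-p)^{-1}$. The lower bound on $\tau$ implies $I-p\leq-C\cL$ as quadratic forms. On functions of mean zero we thus have $(-\cL)^{-1}\leq C(I-p)^{-1}\leq2CR$. Constants are eigenvectors of $R$, and $R$ has nonnegative entries. Hence
\[
\av{V_0\,RV_0}\leq\av{V'\,RV'}\leq C\Lambda^2W^2\av{\1_\cD\,p^4R\1_\cD}.
\]
Taking expectations and separating the diagonal terms, we obtain
\begin{align*}
T\,\E\av{V_0\,(-\cL)^{-1}V_0}
&\leq C\Lambda^2TW^2\Big(\bar F(\theta_n)^2\trel+\frac{\bar F(\theta_n)}n\,{\rm tr}(p^4R)\Big)\\
&\leq C\Lambda^2\Big(W\bar F(\theta_n)\trel+\frac Wn\trel+\frac Wn\sum_{i\geq2}\frac{\beta_i^4}{1-\beta_i}\Big).
\end{align*}
This tends to zero by~\eqref{eq:H}, because $1/n=O(\bar F(\theta_n))$. So~\eqref{eq:lln} holds.

Now let $u_x(r)=E_xe^{-\G^g_n(r)}$ and $\mathcal E_t=\exp(-\int_0^tG(X_s)\,ds)$. By~\eqref{eq:test},
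\[
E_x[\chi(X_{rT})\mathcal E_{rT}]=\chi(x)+E_x\int_0^{rT}\mathcal E_s\,(-V+G\,Qh)(X_s)\,ds.
\]
Since $\mathcal E$ is nonincreasing with values in $[0,1]$, integration by parts bounds $|\int_0^{rT}\mathcal E_s(V(X_s)-\av V)\,ds|$ by the supremum in~\eqref{eq:lln}. With~\eqref{eq:three} and stationarity, this shows that
\[
u_x(r)=1-\Psi(g)\int_0^ru_x(r')\,dr'+{\rm err}_x(r),
\]
where $\av{|{\rm err}(r)|}\to0$ locally uniformly in $r$, in $\P$-probability. Gronwall's lemma yields
\begin{equation}\label{eq:key}
\av{|u(r)-e^{-r\Psi(g)}|}\to0\qquad\text{in $\P$-probability}.
\end{equation}

\smallskip
{\em Step 3: removing the cutoff.} We extend~\eqref{eq:key} to all continuous $g$ with $0\leq g(v)\leq Cv$. The sites with $v_x<1/K$ contribute at most $Cr\int_{(0,1/K)}v\,d\eta_n$ to $E\G_n^g(r)$. Next let $\cB=\{x:v_x>K\}$. If the jump chain first enters $\cB$ at its second step or later, then two steps earlier it was at a different site. Counting the expected number of such pairs of jumps gives
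\[
P(X\text{ visits }\cB\text{ by time }rT)\leq\av{\1_\cB+Q\1_\cB}+rT\av{\kappa\1_\cB}.
\]
The first term has $\P$-mean at most $C\,\E[\tau_1^a;\tau_1>K\theta_n]\to0$. By~\eqref{eq:cap}, and since $w_{\sigma_n}(v)\leq v^a$ for $v\geq1$, the second has $\P$-mean at most $Cr\,\E\int_{(K,\infty)}v^ad\eta_n$. So~\eqref{eq:tight} allows us to approximate $g$ from below by compactly supported functions. The values of $\Psi$ converge by monotone convergence, and~\eqref{eq:key} follows for $g$.

By stationarity and the Markov property, \eqref{eq:key} can be applied to successive time intervals, with a different $g$ on each. Thus the joint Laplace transforms of finitely many variables $\G_n^g(r)$ converge to those of the $\G^g(r)$.

\smallskip
{\em Step 4: convergence in measure.} Pass to a subsequence along which the countably many limits in $\P$-probability used below hold almost surely, and fix such an environment. Put $U_n(t)=v_{Y_n(t_nt)}$ and $U(t)=z_\sigma^{-1}(Z_t^{\nu_\sigma})$. Since $Z^{(n)}=z_{\sigma_n}(U_n)$ and $z_{\sigma_n}\to z_\sigma$ locally uniformly, it suffices to study $U_n$. For $g(v)=v\varphi(v)$ we have
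\[
\G_n^g(r)=\int_0^{\G_n(r)}\varphi(U_n(t))\,dt,\qquad\G^g(r)=\int_0^{\G_r}\varphi(U(t))\,dt.
\]
Let $\varphi$ range over a countable dense set of nonnegative continuous functions on $[0,\infty]$, containing $1$. By Step 3 and Skorohod's representation, we may assume that these integrals converge almost surely for all such $\varphi$ and all rational $r$.

Fix $i$ and take rationals $r<r_i<r'$. The interval $[\G_n(r),\G_n(r')]$ converges to $[\G_r,\G_{r'}]$, and the occupation measure of $U_n$ on the former converges weakly to that of $U$ on the latter. As $r,r'\to r_i$, the mass of this limit outside $\{v_i\}$ tends to zero. Hence $U_n\to v_i$ in measure on $[\G_{r_i-},\G_{r_i})$. The visits cover almost every time, so $U_n\to U$ locally in measure, almost surely.

\smallskip
{\em Step 5: fixed times.} Let $\pi_x(s)=P_x(Y_n(t_ns)\neq x)$. Call $x\in\cD$ {\em $(K,\d)$-bad} if
\[
\sup_{s\leq\d}\pi_x(s)>(1+\d)\,\d/z_\sigma(v_x).
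\]
We claim that the $\P$-mean number of such sites is $o(m_n)$. If $\sigma=0$, this follows from~\eqref{eq:cap} and the bound $\pi_x(s)\leq s\,c(x)/(Wv_x)$.

If $\sigma>0$, let $\mathcal P$ be the transition operator of $Y_n$ at time $t_ns$. It is self-adjoint in $\ell^2(\tau)$, with $0\leq I-\mathcal P\leq I$ and $I-\mathcal P\leq-t_ns\,\tau^{-1}\cL$. In the seminorm defined by $I-\mathcal P$, the function $\1_x$ has square $\tau_x\pi_x(s)$. By~\eqref{eq:id}, $\1_x+Q\1_x$ has square at most $t_ns\,\kappa(x)$, while $Q\1_x$ has square at most $\sum_{y\sim x}\tau_y$. The triangle inequality gives
\[
\pi_x(s)^{1/2}\leq\Big(\frac{s\,\kappa(x)}{Wv_x}\Big)^{1/2}+\Big(\frac1{v_x}\sum_{y\sim x}v_y\Big)^{1/2}.
\]
By~\eqref{eq:kar}, $\E[1\wedge\sum_{y\sim x}v_y]=O(d\bar F(\theta_n))=O(1/T)$. Together with~\eqref{eq:cap}, this proves the claim.

It follows that the rescaled time spent at bad sites before $\G_n(r)$ tends to zero in $P$-mean, for each fixed pair of parameters. Fix $t>\d$, and let $\xi$ be an independent uniform variable on $[0,\d]$. Then $Y_n(t_n(t-\xi))$ is bad with vanishing probability, and $U_n(t-\xi)\to U(t-\xi)$ in probability by Step 4. The Markov property gives
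\[
\limsup_nP\big(Y_n(t_nt)\neq Y_n(t_n(t-\xi))\big)\leq P\big(U(t-\xi)\notin(1/K,K)\big)+\frac{(1+\d)\d}{z_\sigma(1/K)}.
\]
Since $t$ is almost surely interior to a visit, the right hand side vanishes as $\d\to0$ and then $K\to\infty$. So $U_n(t)\to U(t)$ in probability. Also $U_n(0)\to0=U(0)$ in probability, and the finite dimensional distributions converge. The same bound shows that, for any fixed parameters, $Y_n(t_nt)$ is bad with vanishing probability.

\smallskip
{\em Step 6: the $J_1$ topology when $\sigma=0$.} Fix rational $r,\d>0$; almost surely $\d$ is not an atom of $\eta$. Let $N_n$ be the number of holding intervals of $X$ in $\cB=\{x:v_x>\d\}$ that begin by time $rT$, and let $N=\#\{i:r_i\leq r,\,v_i>\d\}$. By~\eqref{eq:cap}, \eqref{eq:tight} and $W\sim\theta_n^a$,
\[
EN_n=\av{\1_\cB}+rT\av{c\1_\cB}\to r\int_{(\d,\infty)}v^a\,\eta(dv)=EN.
\]
On $[0,\G_n(r))$ the graph of $U_n\1\{U_n>\d\}$ consists of $N_n$ rectangles. It converges in measure to that of $U\1\{U>\d\}$ on $[0,\G_r)$, which consists of $N$ rectangles, separated from each other and from the endpoints by positive gaps. Taking subsequential limits of endpoints and heights shows that $\liminf N_n\geq N$. It also shows that, along the $n$ with $N_n=N$, all endpoints and heights converge to those of the limit.

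By dominated convergence $E(N-N_n)^+\to0$, and since $EN_n\to EN$ we get $E|N_n-N|\to0$. So $P(N_n=N)\to1$. As $r$ is arbitrary, $U_n\1\{U_n>\d\}\to U\1\{U>\d\}$ in $(D,J_1)$ in probability. Letting $\d\to0$ completes the proof.
\end{proof}

\begin{rmk}
Unlike Theorem~\ref{teo:main}, Theorem~\ref{teo:graph} gives only convergence in $\P$-probability, and it does not cover $a\geq\a$ or depths accumulating at zero. We do not claim that~\eqref{eq:H} is necessary.
\end{rmk}

\section{Aging}
\label{sec:age}

We finish with three examples of two-time correlation functions. For $0<\beta<1$ and $\nu(dz)=z^{-1-\beta}dz$, the clock $\G$ is $\beta$-stable, and the Dynkin--Lamperti arcsine law~\cite[Section III.3]{Be} says that $\Pi_\nu$ equals
\[
\hat\Pi_\beta(t,s)=\frac{\sin\pi\beta}\pi\int_{s/(t+s)}^1y^{-\beta}(1-y)^{\beta-1}\,dy.
\]

\paragraph{Example 1}
Let $\Pi_n(t,s)$ be the probability that the chain on the complete graph makes no jump in $[t,t+s]$, a loop counting as a jump. Let $a<\a$. By Lemma~\ref{lm:1}, an environment has property (A) exactly when
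\[
\Pi_n(t_nt,t_ns)\to\hat\Pi_{\hat\a}(t,s)\qquad\text{for all }t,s>0.
\]
So the conditions of Theorem~\ref{teo:main} are also necessary and sufficient for the arcsine law of~\cite{G} to hold almost surely on an intermediate scale.

\paragraph{Example 2}
Let $a=\a$, and let $\Pi$ be the same function for the $K$ process. Lemma~\ref{lm:2} and the proof of Theorem~\ref{teo:K} give, for almost every $\g$,
\[
\lim_{\eps\to0}\Pi(\eps,\eps^s)=s,\qquad0<s<1.
\]
Thus the critical process does age, on a logarithmic scale. Likewise, for the trap model with $\bar F(v)=v^{-\a}$, $v\geq1$,
\[
\Pi_n\big(n^{x(1-\a)/\a},\,n^{y(1-\a)/\a}\big)\to\frac{1-y}{1-x},\qquad0<x<y<1,
\]
in $\P$-probability. By Corollary~\ref{cor}(iii), \eqref{eq:fail} and the Hewitt--Savage law, the environments in which this holds for all $x<y$ form a null set.

\paragraph{Example 3}
In the setting of Theorem~\ref{teo:graph}, on an intermediate scale,
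\[
P\big(Y_n(t_nt)=Y_n(t_n(t+s))\big)\to\Pi_{\nu_\sigma}(t,s)
\]
in $\P$-probability. Indeed, by finite dimensional convergence the upper limit is at most $P(Z^{\nu_\sigma}_t=Z^{\nu_\sigma}_{t+s})$, which equals $\Pi_{\nu_\sigma}(t,s)$ because $\nu_\sigma$ has no atoms. For the lower limit take $\d=s/N$. If $x\in\cD$ is not $(K,\d)$-bad and $N$ is large, then
\[
P_x(Y_n(t_ns)=x)\geq(1-\pi_x(\d))^N\geq\big(1-(1+\d)\d/z_\sigma(v_x)\big)^N.
\]
Apply Step 5, and let $N\to\infty$ and then $K\to\infty$. This gives the lower bound $E\exp(-s/Z^{\nu_\sigma}_t)=\Pi_{\nu_\sigma}(t,s)$.

In particular, if $a>0$, $\max_{i\geq2}|\beta_i|\to0$ and $1\ll d\ll b_n^a$, the same chain ages in two different ways. It follows the arcsine law $\hat\Pi_{\hat\a}$ while $\theta_n\ll d^{1/a}$, and the arcsine law $\hat\Pi_\a$ when $d^{1/a}\ll\theta_n\ll b_n$.

\end{document}
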